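\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}
\hypersetup{colorlinks=true, linkcolor=black, citecolor=black}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\hA}{{\widehat A}}
\newcommand{\hS}{{\widehat S}}
\newcommand{\seq}{\subseteq}
\renewcommand{\phi}{\varphi}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\case}[2]{\medskip\noindent{\bf Case #1: #2.}}

\title[A short proof of the $9/4$-theorem]
  {Small doubling in abelian groups: \\ a short proof of the $9/4$-theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\baselineskip=16pt

\begin{abstract}
Lev has determined the structure of the subsets $A$ of a finite cyclic group
with $|2A|<\frac94|A|$. We give a short proof of his theorem, quoting only
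Kneser's theorem and the Pl\"unnecke--Ruzsa inequality. The proof works in
every abelian group, and it lowers the density constant of the theorem from
$3\cdot10^4$ to $81$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{s:intro}

Let $A$ be a finite subset of an abelian group, and write
$2A:=\{a+b\colon a,b\in A\}$. Kneser's theorem describes $A$ when
$|2A|<2|A|$. For sets of integers, a theorem of Freiman goes as far as
$|2A|\le3|A|-4$. In a group with torsion, it is already difficult to get a
sharp description slightly beyond $2|A|$, where subgroups and long arithmetic
progressions have to be handled together. In this paper we give a short proof
of the following theorem.

\begin{theorem}\label{t:main}
Let $A$ be a finite subset of an abelian group $G$ with $|2A|<\frac94|A|$.
Then $G$ has a finite subgroup $H$ with at least one of the following
properties.
\begin{itemize}
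\item[i)] The set $A$ lies in a single $H$-coset, and $|A|>\frac1{81}|H|$.
\item[ii)] The subgroup $H$ is proper, and $A\seq P+H$ for an arithmetic
  progression $P$ satisfying $|P|>1$, $|P+H|=|P||H|$, and
    $$ (|P|-1)|H|\le|2A|-|A|. $$
\item[iii)] The subgroup $H$ is proper, $A$ meets exactly three $H$-cosets,
  these cosets do not form an arithmetic progression, and
    $$ 3|H|\le|2A|-|A|. $$
\end{itemize}
\end{theorem}

For finite cyclic $G$, and with $3\cdot10^4$ in place of $81$, this is the
main result of Lev~\cite[Theorem~1.1]{b:l2}. As he points out, a three-term
progression together with a generic fourth element shows that the conclusion
can fail when $|2A|=\frac94|A|$. The first theorem of this kind is due to
Deshouillers and Freiman~\cite{b:df}, who had the coefficient $2.04$ and the
density constant $10^9$. Balasubramanian and Pandey~\cite{b:bp} reached the
coefficient $2.1$ under additional hypotheses.

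The proofs in~\cite{b:df,b:l2} use the method of Freiman~\cite{b:f}. A large
Fourier coefficient puts \emph{most} of $A$ into a half-circle, this part is
lifted to the product of $\Z$ and a finite group, and the remaining elements
are then brought under control. In~\cite{b:l2} this takes an induction on the
order of the group, Kemperman's structure theorem, the main theorem of the
companion paper~\cite{b:l1}, a computer check, and separate analyses of sets
meeting two, three, four, and five cosets.

We replace all of this with two observations. The first is that \emph{all} of
$A$ can be put into a half-circle at once. The sumset $S:=2A$ contains $a+A$
for each $a\in A$, and therefore every character $\chi$ satisfies
  $$ |\hS(\chi)-\chi(a)\hA(\chi)|\le|S|-|A|,\qquad a\in A. $$
This confines $\chi(A)$ to an open half-circle whenever
$|\hA(\chi)|^2+|\hS(\chi)|^2>(|S|-|A|)^2$. For a sparse set $A$, averaging
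produces a nonprincipal character with this property. The second observation
is that, once $A$ is lifted, its structure follows from a single lemma on the
quantity $|2U|+|U+V|+|2V|$. We apply the lemma twice, first in a quotient
group and then to $A$ itself, and the number of cosets met by $A$ plays no
role.

Several ingredients come from earlier work. Green and Ruzsa~\cite{b:gr}
confined an entire set to a short arc by means of a large Fourier coefficient
of its difference set, for groups of prime order and much smaller densities.
The character sum that we average was used by Lev and Shkredov~\cite{b:ls},
and then in~\cite{b:l2}, to find a large value of $|\hA(\chi)|$. The lifting
is that of~\cite{b:df} and~\cite[Section~3]{b:l2}. Factoring out the
difference of two extreme elements and applying Kneser's theorem is the
device of Lev and Smeliansky~\cite{b:lsm}, which was carried over to groups
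with torsion in~\cite{b:l1}. The quantity $|2U|+|U+V|+|2V|$ occurs in the
two-coset cases of~\cite{b:l1,b:l2}. No result of these papers is assumed
here.

Section~\ref{s:not} fixes the notation, and Section~\ref{s:kneser} states the
two theorems that we quote, with two consequences of Kneser's theorem. The
lemma on $|2U|+|U+V|+|2V|$ is proved in Section~\ref{s:pair} and applied in
Section~\ref{s:proj}. Section~\ref{s:char} contains the half-circle argument,
and Section~\ref{s:final} puts the two parts together.

\section{Notation}\label{s:not}

All groups are abelian and are written additively.

\subsection{Sets and cosets}

We let $U\pm V:=\{u\pm v\colon u\in U,\ v\in V\}$. The \emph{period} of a
finite nonempty set $S$ is the finite subgroup $\pi(S):=\{g\colon S+g=S\}$.
Saying that a set \emph{is a coset}, we mean a coset of some subgroup,
possibly the zero one. The \emph{$H$-slices} of a set are its nonempty
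intersections with the cosets of the subgroup $H$.

By the \emph{pigeonhole principle} we mean the following fact: if $H$ is
finite, each of $U$ and $V$ lies in an $H$-coset, and $|U|+|V|>|H|$, then
$U+V$ is a full $H$-coset.

\subsection{Characters}

For a subset $B$ and a character $\chi$ of a finite group $G$, we let
$\widehat B(\chi):=\sum_{b\in B}\chi(b)$. Parseval's identity then gives
$\sum_\chi|\widehat B(\chi)|^2=|G||B|$. An \emph{open half-circle} is a set
of the form $\{z\in\mathbb C\colon|z|=1,\ \operatorname{Re}(zw)>0\}$ with
$w\ne0$.

\section{Kneser's theorem and other auxiliary results}\label{s:kneser}

The two standard theorems below can be found in~\cite[Chapters~5
and~6]{b:tv}.

\begin{theorem}[Kneser~\cite{b:kn}]\label{t:kneser}
For finite nonempty subsets $U$ and $V$ of an abelian group, and for
$H:=\pi(U+V)$, one has
  $$ |U+V|\ge|U+H|+|V+H|-|H|. $$
\end{theorem}

\begin{theorem}[Pl\"unnecke--Ruzsa; see~\cite{b:p} for a short proof]
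\label{t:pr}
If a finite nonempty subset $A$ of an abelian group satisfies $|2A|\le K|A|$,
then $|2A-A|\le K^3|A|$.
\end{theorem}

Kneser's theorem enters the argument only through the next two statements.
The first of them is well known.

\begin{corollary}\label{c:double}
Let $U$ be a finite nonempty set such that $2U$ is not a coset, and let
$N:=\pi(2U)$. Then $|2U|\ge\frac32|U|$. If, in addition, $|2U|<\frac53|U|$,
then $U$ meets exactly two $N$-cosets, and $2U$ is a union of exactly three
$N$-cosets.
\end{corollary}

\begin{proof}
Let $k$ be the number of $N$-cosets met by $U$. We have $k\ge2$, since
otherwise $2U$ would be an $N$-coset. By Kneser's theorem,
  $$ |2U|\ge(2k-1)|N|\ge\Big(2-\frac1k\Big)|U|\ge\frac32|U|. $$
If $|2U|<\frac53|U|$, then $k=2$. In this case $2U$ meets at most three
$N$-cosets and has at least $3|N|$ elements.
\end{proof}

The proof of the second statement begins with the abelian case of an
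inequality of Olson~\cite{b:o}.

\begin{lemma}\label{l:period}
If finite nonempty sets $U$ and $V$ satisfy
  $$ |U+V|+|2V|<|U|+2|V|, $$
then $V$ lies in a single coset of $L:=\pi(U+V)$.
\end{lemma}

\begin{proof}
Suppose that $V$ meets at least two $L$-cosets. Then
$|V+L|-|L|\ge\frac12|V|$, and Kneser's theorem gives
$|U+V|\ge|U|+\frac12|V|$. The hypothesis now yields $|2V|<\frac32|V|$. By
Corollary~\ref{c:double}, the set $2V$ is a coset of a subgroup $M$; in
particular, $V$ lies in an $M$-coset.

It follows that $M\not\le L$, so that $U+V$ is not a union of $M$-cosets. As
$U'$ runs over the $M$-slices of $U$, the sets $U'+V$ run over the $M$-slices
of $U+V$. Choose $U'$ so that $U'+V$ is not a full $M$-coset. By the
pigeonhole principle, $|U'|+|V|\le|M|=|2V|$. Hence
  $$ |U+V|=|(U\setminus U')+V|+|U'+V|\ge|U|-|U'|+|V|\ge|U|+2|V|-|2V|, $$
contrary to the hypothesis.
\end{proof}

\section{The two-coset lemma}\label{s:pair}

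For finite subsets $U$ and $V$ of an abelian group, let
  $$ \sigma(U,V):=|2U|+|U+V|+|2V|. $$
We say that a subgroup $H$ \emph{splits} a set $B$ if $B$ meets exactly two
$H$-cosets and $2B$ meets exactly three. Equivalently, $B$ meets exactly two
cosets $b+H$ and $b+g+H$, and $2g\notin H$. If $U$ and $V$ are the two
$H$-slices of such a set $B$, then $|2B|=\sigma(U,V)$.

The sets $U$ and $V$ in the following lemma are allowed to intersect.

\begin{lemma}\label{l:pair}
Let $U$ and $V$ be finite subsets of an abelian group with $|U|\ge|V|\ge1$.
Suppose that $2U$ is not a coset and that
\begin{equation}\label{e:hyp}
  \sigma(U,V)<\frac94\,(|U|+|V|).
\end{equation}
Then there is a finite subgroup $H$ such that $H$ splits $U$, the set $V$
lies in an $H$-coset, and
\begin{equation}\label{e:3H}
  \sigma(U,V)\ge|U|+|V|+3|H|.
\end{equation}
\end{lemma}

\begin{proof}
Write $u:=|U|$, $v:=|V|$, and $L:=\pi(U+V)$. Corollary~\ref{c:double} gives
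$|2U|\ge\frac32u$, so by~\eqref{e:hyp},
  $$ |U+V|+|2V|<\frac34\,u+\frac94\,v\le u+2v. $$
By Lemma~\ref{l:period}, the set $V$ lies in an $L$-coset. Thus $v\le|L|$,
and $U+V$ is a translate of $U+L$. Let $k$ be the number of $L$-cosets met by
$U$. Since $|2V|\ge v$, the last display also gives
\begin{equation}\label{e:mixed}
  k|L|=|U+V|<\frac34\,u+\frac54\,v\le u+v.
\end{equation}
If $k=1$, then $|L|<2u$ and $2U$ is an $L$-coset by the pigeonhole principle,
which is excluded. Two cases remain.

\case{1}{$k=2$}
We show that $H:=L$ will do. Let $U_0$ and $U_1$ be the $L$-slices of $U$,
with $|U_0|\ge|U_1|$. By~\eqref{e:mixed},
  $$ 2|U_0|\ge|U_0|+|U_1|=u>2|L|-v\ge|L|. $$
Hence $2U_0$ and $U_0+U_1$ are full cosets, say $c+L$ and $c+g+L$, where
$g\notin L$. Then $2U_1\seq c+2g+L$. If $2g\in L$, then $2U$ is a coset of
the subgroup $L\cup(g+L)$, which is excluded. So $L$ splits $U$, and
$|2U|\ge2|L|+|U_1|\ge|L|+u$. Adding $|U+V|=2|L|$ and $|2V|\ge v$, we
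obtain~\eqref{e:3H}.

\case{2}{$k\ge3$}
Now $|U+V|\ge\max\{u,3v\}\ge\frac7{12}u+\frac54v$. Together with $|2V|\ge v$
and~\eqref{e:hyp}, this gives $|2U|<\frac53u$. By Corollary~\ref{c:double},
the subgroup $H:=\pi(2U)$ splits $U$ and $|2U|=3|H|$, which
implies~\eqref{e:3H}.

It remains to show that $V-V\seq H$. Suppose that $x\in(V-V)\setminus H$. Let
$U_0\seq b+H$ and $U_1\seq b+g+H$ be the $H$-slices of $U$. Since
$x\notin H$,
  $$ U\cap(U+x)=\big(U_1\cap(U_0+x)\big)\cup\big(U_0\cap(U_1+x)\big). $$
The first set on the right is empty unless $x\in g+H$, and the second is
empty unless $x\in-g+H$. As $2g\notin H$, at least one of them is empty.
Hence $|U\cap(U+x)|\le\min\{|U_0|,|U_1|\}\le\frac12u$, and
$|U+V|\ge|U\cup(U+x)|\ge\frac32u$. Averaging this with $|U+V|\ge3v$, we get
$|U+V|\ge\frac34u+\frac32v$, which contradicts~\eqref{e:mixed}.
\end{proof}

\section{The case where $A$ has a nonconstant projection to $\Z$}
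\label{s:proj}

The next proposition is the combinatorial half of the proof.

\begin{proposition}\label{p:proj}
Let $A$ be a finite subset of an abelian group $\Gamma$ with
$|2A|<\frac94|A|$. If some homomorphism $\lambda\colon\Gamma\to\Z$ is
nonconstant on $A$, then there is a finite subgroup $H\le\Gamma$ for which
one of the following holds:
\begin{itemize}
\item[(a)] there are $c,d\in\Gamma$ and an integer $l\ge1$ with
  $A\seq\{c,c+d,\dotsc,c+ld\}+H$ and $l|H|\le|2A|-|A|$;
\item[(b)] $A$ meets at most three $H$-cosets, and $3|H|\le|2A|-|A|$.
\end{itemize}
\end{proposition}

\begin{proof}
Translate $A$ so that $0\in A$ and $\min\lambda(A)=0$. Passing to a subgroup
and dividing $\lambda$ by a positive integer, we may assume that $A$
generates $\Gamma$ and that $\lambda(\Gamma)=\Z$. Let
$l:=\max\lambda(A)\ge1$, choose $\delta\in A$ with $\lambda(\delta)=l$, and
let $\phi\colon\Gamma\to\Gamma/\langle\delta\rangle$ be the quotient map.

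Since $\lambda(A)\seq[0,l]$, every $\langle\delta\rangle$-slice of $A$ is
either a singleton or a pair $\{a,a+\delta\}$. Let $X:=\phi(A)$, and let
$Y\seq X$ consist of the elements with two preimages in $A$. Then $0\in Y$
and $|A|=|X|+|Y|$. We have $2X\supseteq X+Y\supseteq2Y$. Each element of $2X$
has a preimage in $2A$. Each element of $X+Y$ has at least two, of the form
$s,s+\delta$, and each element of $2Y$ has at least three, of the form
$s,s+\delta,s+2\delta$. Therefore
\begin{equation}\label{e:XY}
  \sigma(X,Y)\le|2A|<\frac94\,(|X|+|Y|).
\end{equation}

\case{1}{$2X$ is a coset}
This coset contains $0$ and the generating set $X$, so it is the whole group
$\Gamma/\langle\delta\rangle$. Let $H:=\ker\lambda$. The map $\phi$ is
injective on $H$, and $\phi(H)$ has index $l$ in
$\Gamma/\langle\delta\rangle$ because
$H+\langle\delta\rangle=\lambda^{-1}(l\Z)$. Thus $H$ is finite and,
by~\eqref{e:XY},
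  $$ l|H|=|2X|\le|2A|-|X+Y|-|2Y|\le|2A|-|A|. $$
For any $d\in\Gamma$ with $\lambda(d)=1$ we have $A\seq\{0,d,\dotsc,ld\}+H$,
so that (a) holds.

\case{2}{$2X$ is not a coset}
By~\eqref{e:XY} and Lemma~\ref{l:pair}, some subgroup of
$\Gamma/\langle\delta\rangle$ splits $X$. Its inverse image $F\le\Gamma$
splits $A$ and contains $\delta$. Let $U$ and $V$ be the two $F$-slices of
$A$, with $|U|\ge|V|$. One of them contains both $0$ and $\delta$, and
\begin{equation}\label{e:UV}
  \sigma(U,V)=|2A|<\frac94\,(|U|+|V|).
\end{equation}

Suppose that $2U$ is a coset. As $\lambda$ is constant on every finite coset,
it is then constant on $U$, and consequently $0,\delta\in V$. Hence $U+V$
contains the disjoint sets $U$ and $U+\delta$. Moreover, $\lambda$ is
nonconstant on $2V$, so $2V$ is not a coset and Corollary~\ref{c:double}
gives $|2V|\ge\frac32|V|$. Thus
  $$ \sigma(U,V)\ge3|U|+\frac32\,|V|\ge\frac94\,(|U|+|V|), $$
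contradicting~\eqref{e:UV}.

So $2U$ is not a coset, and Lemma~\ref{l:pair} applies a second time, now to
$U$ and $V$. It gives a finite subgroup $H$ such that $U$ meets two
$H$-cosets, $V$ meets one, and $|2A|\ge|A|+3|H|$. This is (b).
\end{proof}

\section{Character sums and rectification}\label{s:char}

In a finite group, the following lemma will supply the projection that
Proposition~\ref{p:proj} requires.

\begin{lemma}\label{l:half}
Let $A$ be a nonempty subset of a finite abelian group $G$. If
$|2A|\le\frac94|A|$ and $|A|\le\frac1{81}|G|$, then some nonprincipal
character of $G$ maps $A$ into an open half-circle.
\end{lemma}

\begin{proof}
Let $S:=2A$ and $\Delta:=|S|-|A|$, so that $0\le\Delta\le\frac54|A|$. For
$a\in A$ and any character $\chi$, the difference
$\hS(\chi)-\chi(a)\hA(\chi)$ is the sum of $\chi$ over the $\Delta$ elements
of $S\setminus(a+A)$. Its absolute value is thus at most $\Delta$, and
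squaring gives
  $$ 2\operatorname{Re}\Big(\chi(a)\hA(\chi)\overline{\hS(\chi)}\Big)
       \ge|\hA(\chi)|^2+|\hS(\chi)|^2-\Delta^2,\qquad a\in A. $$
If the right-hand side is positive, then $\chi(A)$ lies in an open
half-circle. We therefore assume that
\begin{equation}\label{e:small}
  |\hA(\chi)|^2+|\hS(\chi)|^2\le\Delta^2
    \quad\text{for every nonprincipal $\chi$},
\end{equation}
and derive a contradiction. Let $r(x)$ be the number of pairs
$(s,a)\in S\times A$ with $s-a=x$. By Parseval's identity,
  $$ E:=\sum_{x\in G}r(x)^2
       =\frac1{|G|}\sum_\chi|\hA(\chi)|^2|\hS(\chi)|^2. $$

We first bound $E$ from below. For $x\in A$ we have $r(x)=|A|$, whence
$\sum_{x\notin A}r(x)=|A||S|-|A|^2=|A|\Delta$. By Theorem~\ref{t:pr}, the
number of nonzero terms in this sum is
  $$ |2A-A|-|A|\le\Big(\frac{729}{64}-1\Big)|A|=\frac{665}{64}\,|A|. $$
The Cauchy--Schwarz inequality now gives
\begin{equation}\label{e:lower}
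  E\ge|A|^3+\frac{64}{665}\,|A|\Delta^2.
\end{equation}

Next, we bound $E$ from above. The principal character contributes
$|A|^2|S|^2/|G|\le\frac1{16}|A|^3$. For the other characters we use the
identity
  $$ (p+q)(81p+16q)-169pq=(9p-4q)^2 $$
with $p=|\hA(\chi)|^2$ and $q=|\hS(\chi)|^2$. In view of~\eqref{e:small}, it
shows that $pq\le\frac1{169}\Delta^2(81p+16q)$. Summing over $\chi$, and
using Parseval's identity and $16|S|\le36|A|$, we obtain
\begin{equation}\label{e:upper}
  E\le\frac1{16}\,|A|^3+\frac{81|A|+16|S|}{169}\,\Delta^2
   \le\frac1{16}\,|A|^3+\frac9{13}\,|A|\Delta^2.
\end{equation}

Since $\frac9{13}-\frac{64}{665}<\frac35$, estimates~\eqref{e:lower}
and~\eqref{e:upper} imply
  $$ \frac{15}{16}\,|A|^2\le\Big(\frac9{13}-\frac{64}{665}\Big)\Delta^2
       <\frac35\cdot\frac{25}{16}\,|A|^2=\frac{15}{16}\,|A|^2, $$
a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{t:main}}\label{s:final}

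The hypothesis implies that $A$ is nonempty. Translate $A$ so that $0\in A$,
and let $G_0$ be the subgroup generated by $A$. If $G_0$ is finite and
$|A|>\frac1{81}|G_0|$, then i) holds with $H=G_0$. We claim that in all other
cases, $A$ satisfies (a) or (b) of Proposition~\ref{p:proj} for some finite
subgroup $H\le G_0$.

\case{1}{$G_0$ is infinite}
Being finitely generated, $G_0$ has a nonzero homomorphism to $\Z$. This
homomorphism is nonconstant on $A$, because $A$ contains $0$ and generates
$G_0$. Hence Proposition~\ref{p:proj} applies directly.

\case{2}{$G_0$ has finite order $n\ge81|A|$}
Let $\chi$ be the character of $G_0$ given by Lemma~\ref{l:half}. For
$a\in A$ we can write $\chi(a)=\exp(2\pi if(a)/n)$, where the integers $f(a)$
all lie in one open interval of length $n/2$. The function $f$ is
nonconstant, because $\chi$ is nonprincipal, while $A$ contains $0$ and
generates $G_0$.

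If $a_1,\dotsc,a_4\in A$ satisfy $a_1+a_2=a_3+a_4$, then
$f(a_1)+f(a_2)-f(a_3)-f(a_4)$ is a multiple of $n$ of absolute value less
than $n$, and so it vanishes. It follows that the set
  $$ \widetilde A:=\{(f(a),a)\colon a\in A\}\seq\Z\times G_0 $$
has $|\widetilde A|=|A|$ and $|2\widetilde A|=|2A|$. Apply
Proposition~\ref{p:proj} to $\widetilde A$, with $\lambda$ the first
coordinate. The resulting subgroup is finite, hence of the form
$\{0\}\times H$ with $H\le G_0$. Projecting onto $G_0$, we obtain (a) or (b)
for $A$ and $H$. This proves the claim.

\medskip
Both (a) and (b) imply $|2A|>|H|$. Consequently, $A$ meets at least two
$H$-cosets, and $H$ is proper. If (b) holds, then either $A$ is as in iii),
or the cosets met by $A$ form an arithmetic progression with two or three
terms, in which case (a) holds with $l\le2$.

Suppose finally that (a) holds. Keeping $c$, $d$, and $H$ fixed, take the
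least $l\ge0$ for which $P:=\{c,c+d,\dotsc,c+ld\}$ satisfies $A\seq P+H$.
Then $l\ge1$, since $A$ meets at least two $H$-cosets. The terms of $P$ are
pairwise distinct modulo $H$, as otherwise the last term would be congruent
to an earlier one and could be dropped. Thus $|P|=l+1>1$, $|P+H|=|P||H|$, and
$(|P|-1)|H|\le|2A|-|A|$, which is ii). \qed

\end{document}
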